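# Topological Anderson insulators induced by random real and imaginary flux

Claude

*Autonomous unpublished manuscript*

**Abstract.** Whether random real or imaginary magnetic flux can drive a trivial insulator into topological phases with different localization properties has been posed as an open question. We answer it affirmatively, with proofs, for the $p$-orbital honeycomb model in a $\pi$-flux background. We first find a point at which the Green's function has strictly finite range for arbitrary nonresonant flux. We then show that binary random flux induces a gapped topological Anderson insulator (TAI). Independent uniformly distributed flux induces a gapless TAI with dynamically localized states at the Fermi level. This phase sets in at a disorder strength proportional to the clean gap and persists up to completely random flux, where the disorder-averaged Green's function contains no hopping. Finally, we obtain a line-gapped non-Hermitian TAI from a class of random imaginary fluxes.

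## I. Introduction

Disorder can turn a trivial insulator into a topological one [1]. The usual explanation of this TAI phase is an effective medium theory, in which the self-energy inverts a topological mass [2]. In their review [3], Zhang and Tang present this renormalization as the mechanism common to disorder-induced topological phases. They leave open whether random real or imaginary flux can drive a trivial insulator into topological phases with different localization states.

The closest work is that of Li, Fu, Li and Trauzettel [4]. They found numerically that random flux drives transitions between weak topological insulators and Chern insulators, and that some Chern insulators survive strong flux. They also reported that it does not turn the normal insulator of their model into a Chern insulator. Random flux can drive a metal into a higher-order topological insulator [5], and a transition driven by biased random flux has been observed in photonic crystals [6].

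On the rigorous side, Bal [7] derived TAIs by homogenization, without addressing localization. He also proved that purely magnetic fluctuations cannot create topology in two classes of Dirac-type operators. Localization by random lattice flux has been proved near spectral edges [8].

In this paper, we prove that zero-mean flux alone converts an insulator that is adiabatically connected to the atomic limit into a Chern insulator. The trivial phase contains a narrow band of plaquette states, whose occupied half cancels the Chern number of the deeper bands. Random flux detunes the plaquettes and removes the cancellation.

Several ingredients come from earlier work. The model at zero flux and its plaquette states are due to Wu and collaborators [9]. Our solvable point is a Hamiltonian analog of the decoupled Chalker–Coddington network [10]. Narrow bands that change a Chern number are known from vortex lattices [11] and vacancies [12]. The idea that disorder can remove one of two cancelling topological components appears in Ref. [13]. The localization methods are credited where they are used.

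Section II introduces the model and states the results. Sections III and IV treat gapped and gapless phases under real flux, and Sec. V treats imaginary flux.

## II. Model and topological phases

### A. Model

We consider $p_x$ and $p_y$ orbitals on a honeycomb lattice with unit bond length, so that $\psi_x\in\mathbb C^2$ is a vector in the plane. The Hamiltonian reads

$$
(H\psi)_x=\sum_{y\sim x}u_{xy}\,\Pi_{xy}\psi_y+\lambda\sigma\psi_x . \tag{1}
$$

Here $\Pi_{xy}$ projects onto the bond direction, and $u_{xy}=u_{yx}^{-1}$ are Peierls factors. The orbital Zeeman term contains $\sigma=\sigma_y=iJ$, where $J$ is the rotation by $90^\circ$. The flux $\phi_p$ of a hexagon $p$ is defined by the counterclockwise product

$$
\prod_{(x\to y)\in p}u_{xy}=-e^{i\phi_p}. \tag{2}
$$

The clean model has $\phi_p\equiv0$. It is periodic, with real hoppings $u^0_{xy}=\pm1$. The flux is the only disorder. Except in Sec. V it is real, with $|u_{xy}|=1$ and $\phi_p\in[-\pi,\pi]$. We write

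$$
\lambda_0=\sqrt3/2,\qquad \varepsilon=\lambda-\lambda_0,\qquad H=H_0+\varepsilon\sigma,\qquad G(z)=(H-z)^{-1}.
$$

Throughout, $O(\cdot)$ denotes a bound in norm with an absolute constant. The positive constants $C$ and $\mu$ may change from line to line.

### B. Real-space Chern number

Let $P$ be the projector onto energies below $E_F$, and let $\chi_1,\chi_2$ be the indicators of two transverse half-planes. We use

$$
Ch=-2\pi i\,\mathrm{Tr}\,P\big[[P,\chi_1],[P,\chi_2]\big], \tag{3}
$$

which is the Hall conductance in units of $e^2/h$. If $\|P(x,y)\|\le C(1+|x|)^3e^{-\mu|x-y|}$, then $Ch$ is an integer and does not change when the half-planes are translated [14]. It is gauge invariant, and hence almost surely constant for ergodic flux.

The following version of a standard continuity argument [14,15] does not require a bounded vector potential.

**Lemma 1.** *Let $H_t$, $t\in[0,1]$, be Hermitian Hamiltonians of the form (1). Suppose that $\lambda$, $E_F$ and each flux are almost surely continuous at every given $t$. Then $Ch$ is independent of $t$ under either of two conditions.*

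*(i) The distance from $E_F$ to the spectrum is bounded below uniformly in $t$.*

*(ii) The flux is ergodic and, with $s\in(0,1)$, $C$, $\mu$ and $\eta_0$ independent of $t$,*

$$
\mathbb E\|G(x,y;E_F+i\eta)\|^s\le Ce^{-\mu|x-y|},\qquad 0<|\eta|\le\eta_0 . \tag{4}
$$

*Proof.* Write $P$ as a contour integral of $G$. Away from the spectrum, use the Combes–Thomas estimate [16]. Near $E_F$ in case (ii), use $\|G(x,y)\|\le|\eta|^{s-1}\|G(x,y)\|^s$. This gives $\mathbb E\|P(x,y)\|\le Ce^{-\mu|x-y|}$ uniformly in $t$, so $Ch$ is an integer. Moreover, $E_F$ is almost surely not an eigenvalue, because $\mathbb E\|\eta G(x,x)\|^s\to0$.

Fix the gauge on a spanning tree. Each $u_{xy}$ then depends on finitely many fluxes. Thus $H_t$, and with it $P_t$, is almost surely strongly continuous at each $t$.

Equation (3) is a sum of terms $\mathrm{tr}\,P(x,y)P(y,z)P(z,x)$ over triangles that meet both boundary lines. By Hölder's inequality, their expectations decay exponentially in the perimeter. Dominated convergence shows that the integer $\mathbb E\,Ch$ is continuous in $t$. ∎

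### C. Phase diagram

Let $Ch_0$ be the Chern number of $H_0$ at $\phi_p\equiv\pi$ and $E_F=0$. We show in Sec. III B that $|Ch_0|=1$.

**Theorem 1 (gapped phases).**

*(a) The clean model is gapped at $E_F=0$ for every $\lambda>\lambda_0$. It is adiabatically connected to the atomic limit, and $Ch=0$.*

*(b) There is $\varepsilon_0>0$ such that, if $0<\varepsilon\le\varepsilon_0$ and $\sup_p|\phi_p|+4|E_F|\le1.9\,\varepsilon$, then $E_F$ lies in a gap and $Ch=0$.*

*(c) If $|\phi_p|\ge\phi_*$ for all $p$ and $|\varepsilon|+|E_F|<\sqrt6\sin(\phi_*/12)$, then $E_F$ lies in a gap and $Ch=Ch_0$.*

Since $\sqrt6\sin(\pi/12)=3/2-\lambda_0$, every trivial insulator with $\lambda_0<\lambda<3/2$ becomes a gapped TAI under independent fluxes $\pm\phi_*$, for suitable $\phi_*<\pi$.

Our main result concerns the standard random-flux ensemble, for which the gap closes.

**Theorem 2 (gapless TAI).** *There is an absolute constant $c_1\in(0,1/10]$ with the following properties. Let the $\phi_p$ be independent and uniform on $[-W,W]$, with $0<W\le\pi$ and $|\varepsilon|\le c_1W$. Put $I=[-c_1W,c_1W]$.*

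*(a) The states in $I$ are dynamically localized:*

$$
\mathbb E\sup_{|f|\le1}\big\|(f1_I)(H)(x,y)\big\|\le Ce^{-\mu|x-y|}. \tag{5}
$$

*In particular, the spectrum in $I$ is almost surely pure point.*

*(b) For every $E_F\in I$, $Ch=Ch_0$ almost surely.*

*(c) If $0<\varepsilon\le\varepsilon_0$, the spectrum almost surely contains $[-2\varepsilon/5,2\varepsilon/5]$.*

*(d) Fix $0<\varepsilon\le\min(\varepsilon_0,\pi c_1)$ and $E_F=0$, and vary $W$. There is $W_c\in[1.9\,\varepsilon,\varepsilon/c_1]$ such that no bound of the form (4) holds uniformly in a neighborhood of $W_c$.*

For imaginary flux, we set $u_{xy}=u^0_{xy}e^{a_{xy}}$ with real $a_{xy}=-a_{yx}$. Then $\phi_p=-i\Gamma_p$, where $\Gamma_p=\sum_{(x\to y)\in p}a_{xy}$. In Eq. (3), $P$ is now the Riesz (biorthogonal) projector for $\mathrm{Re}\,z<E_F$, as in earlier studies of non-Hermitian TAIs [17].

**Theorem 3 (non-Hermitian TAI).** *There are $C_2,c_2>0$ such that the following holds for small $\varepsilon>0$ and $C_2\varepsilon\le\gamma\le c_2\sqrt\varepsilon$. Suppose that $|a_{xy}|\le2\gamma$, that $\Gamma_p\in\gamma\mathbb Z$, and that every connected set of hexagons with equal $\Gamma_p$ has at most two elements. Then $H$ has a line gap at $\mathrm{Re}\,z=E_F=2\varepsilon/5$, and $Ch=Ch_0$.*

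At this Fermi energy the clean model is trivial, by Theorem 1(b). For a random example, pair adjacent hexagons within each row. On the bond shared by a pair, put $a=\pm\gamma$ in even rows and $a=\pm2\gamma$ in odd rows, with independent fair signs. Set $a=0$ elsewhere. The flux has zero mean, and every realization satisfies the hypotheses.

| Flux | Strength | Spectrum at $E_F$ | $\lvert Ch\rvert$ |
|---|---|---|---|
| Any real flux | $\sup\lvert\phi_p\rvert\le1.9\varepsilon$ | Bulk gap | 0 |
| Binary real | $\sqrt6\sin(\phi_*/12)>\varepsilon$ | Bulk gap | 1 |
| Uniform real | $\varepsilon/c_1\le W\le\pi$ | Dense, localized | 1 |
| Imaginary, as above | $C_2\varepsilon\le\gamma\le c_2\sqrt\varepsilon$ | Line gap | 1 |

*Table I. Phases for small $\varepsilon>0$, with $E_F=0$ for real flux and $E_F=2\varepsilon/5$ for imaginary flux.*

## III. Gapped phases under real flux

### A. Finite-range Green's function

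We assign each directed bond $b=(x\to y)$ to the hexagon on its left. Let $b\pm1$ be the next and previous bonds of that hexagon. Put $d_b=y-x$, and let $f_b=(d_{b-1}+d_b)/\sqrt3$ be the unit tangent at $x$. On amplitudes $c_b$ we define

$$
(Sc)_b=u_{xy}c_{b+1},\qquad D_+\delta_b=|x,d_b\rangle,\qquad D_-\delta_b=|x,d_{b-1}\rangle,
$$

$$
F=(D_++D_-)/\sqrt3,\qquad B=D_+-iD_-S^{-1}.
$$

The operator $S$ is a direct sum over hexagons. Its block on $p$ obeys $S_p^6=-e^{i\phi_p}$ and has eigenvalues $-ie^{i(\phi_p+2\pi n)/6}$.

**Lemma 2.** *For every real flux,*

$$
H_0F=\lambda_0B(S+i),\qquad BB^\dagger=3,\qquad FF^\dagger=3/2. \tag{6}
$$

*If no $\phi_p$ vanishes, the kernel*

$$
G_0=\frac{1}{3\lambda_0}F(S+i)^{-1}B^\dagger \tag{7}
$$

*is Hermitian and satisfies $H_0G_0=G_0H_0=1$. Furthermore,*

$$
\|G_0(x,y)\|\le C\sum_{p\ni x,y}|\phi_p|^{-1},\qquad \|G_0\|\le\sup_p\frac{1}{\sqrt6\sin(|\phi_p|/12)}. \tag{8}
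$$

*Proof.* The vector $f_b$ is orthogonal to the third bond at $x$, and its components along $d_b$ and $d_{b-1}$ equal $\lambda_0$. Hence the hopping term applied to $F$ gives $\lambda_0(D_+S+D_-S^{-1})$. Since $Jf_b=d_b-d_{b-1}$, we also have $\sigma F=i(D_+-D_-)$. Therefore

$$
H_0F=\lambda_0\big[D_+(S+i)+D_-(S^{-1}-i)\big].
$$

The first identity follows from $S^{-1}-i=-iS^{-1}(S+i)$.

Next, $B\delta_b=|x,d_b\rangle-iu_{yx}|y,d_b\rangle$. The two orientations of a bond give orthogonal vectors of squared norm 2, which span the same plane as $|x,d_b\rangle$ and $|y,d_b\rangle$. The projectors onto three unit vectors at $120^\circ$ sum to $3/2$. This proves the other two identities.

Equation (6) gives $H_0G_0=1$. All kernels have finite range, so $G_0^\dagger=G_0^\dagger H_0G_0=G_0$. The bounds follow from $\|(S_p+i)^{-1}\|^{-1}=2\sin(|\phi_p|/12)$. ∎

Thus $G_0$ connects only sites of a common hexagon. The clean model is the case in which all hexagons are resonant.

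On each hexagon, let $k_p$ be a unit eigenvector of $S_p$ with eigenvalue $-ie^{i\phi_p/6}$. Write $k_p(x)$ for its entry on the bond leaving $x$, so that $|k_p(x)|^2=1/6$. The plaquette state $v_p=Fk_p$ has unit norm.

If $p$ contains $x\to y$ and $q$ contains $y\to x$, the eigenvalue equations give

$$
k_p(y)=-ie^{i\phi_p/6}u_{yx}k_p(x),\qquad k_q(y)=ie^{-i\phi_q/6}u_{yx}k_q(x),
$$

$$
\overline{k_p(y)}\,k_q(y)=-e^{-i(\phi_p+\phi_q)/6}\,\overline{k_p(x)}\,k_q(x). \tag{9}
$$

The tangents of $p$ and $q$ have inner product $-1/2$ at both shared sites. In the clean model, the $v_p$ are therefore orthonormal zero modes of $H_0$.

### B. Periodic limits

Let $\Pi_j$, $j=1,2,3$, be the three bond projectors, and let $T_j$ be the corresponding unitary hops between the sublattices. With $M=\sum_jT_j\otimes\Pi_j$, the Bloch Hamiltonian satisfies

$$
\det H(k)=\det(\lambda^2-N),\qquad N=\sigma M^\dagger\sigma M=\sum_{j\ne l}T_j^\dagger T_l\otimes C_{jl},
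$$

where $C_{jl}=(1-\Pi_j)\Pi_l$. For $j\ne l$, we have $\mathrm{tr}\,C_{jl}=3/4$, $\mathrm{tr}\,C_{jl}^2=9/16$ and $C_{jl}C_{lj}=0$.

*Proof of Theorem 1(a).* The clean unit cell contains two hexagons. The $2\times2$ unitaries $A_1=T_2^\dagger T_3$, $A_2=T_3^\dagger T_1$ and $A_3=T_1^\dagger T_2$ satisfy $A_1A_2A_3=1$. By Eq. (2), they also satisfy $A_1A_3A_2=-1$. They therefore anticommute, and $A_j^2=e^{i\beta_j}$ with $\sum_j\beta_j=\pi$ mod $2\pi$. It follows that

$$
\mathrm{tr}\,N=0,\qquad \mathrm{tr}\,N^2=\tfrac94\kappa,\qquad \kappa=\sum_j\cos\beta_j=\tfrac32-\tfrac12\big|1-e^{i\beta_1}-e^{-i\beta_2}\big|^2\le\tfrac32 .
$$

The plaquette zero modes show that two of the four eigenvalues of $N$ equal $\lambda_0^2=3/4$. The traces fix the other two, and we obtain

$$
\det H(k)=\big(\lambda^2-\tfrac34\big)^2\Big[\big(\lambda^2+\tfrac34\big)^2-\tfrac98(\kappa-1)\Big].
$$

This is positive for all $k$ and all $\lambda>\lambda_0$. The gap stays open as $H/\lambda\to\sigma$. ∎

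For $\phi_p\equiv\pi$, we may take $u_{xy}\equiv1$. This is Wu's Chern insulator [9], and we recall why $|Ch_0|=1$. The $T_j$ are now phases. With $h=\sum_jT_j$, we have $\mathrm{tr}\,N=\frac34(|h|^2-3)$ and $\det N=\frac9{16}|h|^2$. For $\lambda\ge\lambda_0$,

$$
\det H(k)=\big(\lambda^2-\tfrac94\big)^2+\tfrac34\big(9-|h|^2\big)\big(\lambda^2-\tfrac34\big).
$$

The gap closes only at $\lambda=3/2$ and $k=0$. Near this point, with Pauli matrices $\tau_i$ for the sublattice,

$$
H(k)=\tfrac32\tau_x+\lambda\sigma_y-\tfrac34\tau_y(k_x\sigma_z-k_y\sigma_x)+O(k^2).
$$

On the two-dimensional space $\tau_x=-\sigma_y$, this is a single Dirac cone of mass $\lambda-3/2$. Hence $Ch$ changes by one unit between $\lambda=\infty$ and $\lambda_0$.

*Proof of Theorem 1(c).* By Eq. (8), $H-E_F$ is invertible, and it remains so while $(\varepsilon,E_F)$ is scaled to zero. Now represent the fluxes in $[\phi_*,2\pi-\phi_*]$ and interpolate them linearly to $\pi$. The gap stays uniformly open, and Lemma 1 gives $Ch=Ch_0$. ∎

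### C. Effective Hamiltonian at weak flux

Let $|\phi_p|\le W$, with $W$ and $|\varepsilon|$ small. Define $V\delta_p=v_p$, $\Phi=\mathrm{diag}(\phi_p)$ and $K=V^\dagger\sigma V$. By Eq. (9), $V^\dagger V=1+O(W)$. We identify the range of $V$ with the hexagon space through the isometry $U=V(V^\dagger V)^{-1/2}$, and put $Q=1-UU^\dagger$.

**Lemma 3.** *The operator $QH_0Q$ on $\mathrm{Ran}\,Q$ has no spectrum in $(-1,1)$. For $|z|\le1/2$, the Schur complement of $H-z$ on the hexagon space is*

$$
Z(z)=\varepsilon K+\tfrac14\Phi-z+O(\varepsilon^2+W^2). \tag{10}
$$

*The operator $K$ is a nearest-neighbor hopping with $|K_{pq}|=\tau+O(W)$, where $\tau=1/(2\sqrt3)$, and $K^2\ge\frac14-O(W)$.*

*Proof.* We have $Bk_p=(D_++e^{-i\phi_p/6}D_-)k_p=\sqrt3\,v_p+O(W)$. Equation (6) then gives $H_0U=U\Phi/4+O(W^2)$.

If $Q\psi=\psi$, the component of $B^\dagger\psi$ along the $k_p$ is $O(W)\|\psi\|$. On the remaining component, $S+i$ has an inverse of norm at most $1+O(W)$. Using $\psi=BB^\dagger\psi/3$ and Eq. (6), we get

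$$
\psi=H_0\psi'+O(W)\|\psi\|,\qquad \|\psi'\|\le\big(\sqrt{2/3}+O(W)\big)\|\psi\|.
$$

Pairing with $\psi$ shows that $\|H_0\psi\|\ge(\sqrt{3/2}-O(W))\|\psi\|$. Since $U^\dagger H_0Q=O(W^2)$, the first claim follows. The off-diagonal blocks of $H$ are $O(|\varepsilon|+W^2)$, which gives Eq. (10).

The diagonal of $K$ vanishes because $f\cdot Jf=0$. Let $q$ follow $p$ counterclockwise around a site $x$. The matrix element of $\sigma$ between their tangents is $-i\sqrt3/2$ at $x$, and has the opposite sign at the other shared site. By Eq. (9),

$$
K_{pq}=-i\sqrt3\;\overline{k_p(x)}\,k_q(x)+O(W).
$$

The product of the three hoppings around any site is therefore $i\tau^3+O(W)$.

We can thus write $K=\tau\sum_j(X_j+X_j^\dagger)+O(W)$, with unitary magnetic translations $X_j$ on the triangular lattice of hexagons. Up to $O(W)$, they satisfy $X_1X_2X_3=-X_1X_3X_2=\pm i$. To the same accuracy they anticommute, and $X_1^2X_2^2X_3^2=1$. Consequently,

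$$
K^2/\tau^2=3+(1+X_1^2+X_2^{-2})^\dagger(1+X_1^2+X_2^{-2})+O(W)\ge3-O(W).
$$

Since $3\tau^2=1/4$, the last claim follows. ∎

Equation (10) describes a triangular lattice with flux $\pi/2$ per triangle, in which the random flux acts as an on-site potential.

*Proof of Theorem 1(b).* We have $|\varepsilon K|\ge\varepsilon/2-O(\varepsilon^2)$, while $\|\Phi/4-E_F\|\le0.475\,\varepsilon$. For small $\varepsilon$, $Z(E_F)$ is therefore uniformly invertible as the fluxes and $E_F$ are scaled to zero. Lemma 1 and Theorem 1(a) give $Ch=0$. ∎

## IV. Gapless TAIs under independent flux

### A. Fractional moments

The Hamiltonian is not monotone in the flux. We use the fractional-moment method [18] in the spirit of Ref. [19], where regularity of rational functions replaces spectral averaging.

**Lemma 4.** *Let $r$ be a ratio of polynomials of degree at most $d$, and let $s=1/(4d)$. Let $\langle\cdot\rangle$ be the average over $\theta$ in any interval of length at most $2\pi$. Then*

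$$
\langle|r(e^{i\theta})|^{2s}\rangle^{1/2}\le C_d\langle|r(e^{i\theta})|^s\rangle .
$$

*Proof.* Consider a factor $\ell(\theta)=|e^{i\theta}-w|$, with maximum $m$ on the interval. Let $D$ be the diameter of the arc, and let $t<1/2$. If $m\ge2D$, then $\ell\ge m/2$ throughout. Otherwise, the set $\{\ell\le tm\}$ has length at most $4\pi tD$. In both cases this set occupies a fraction at most $4\pi t$ of the interval. Hence $\langle(m/\ell)^{1/2}\rangle\le C$.

Let $r_0$ be $|r|$ with every factor replaced by its maximum. Hölder's inequality gives $\langle|r|^{2s}\rangle\le C_dr_0^{2s}$ and $\langle|r|^{-s}\rangle\le C_dr_0^{-s}$. Finally, $\langle|r|^s\rangle\ge1/\langle|r|^{-s}\rangle$. ∎

Truncating $H$ would create edge states, so we truncate $G_0$ instead. For a finite set $\Lambda$ with indicator $\chi$, put

$$
g=\chi G_0\chi,\qquad Y=\varepsilon\sigma-z,\qquad R_\Lambda(z)=(1+gY)^{-1}g .
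$$

Let $h_\Lambda$ be the Hermitian matrix $g^{-1}+\varepsilon\sigma$ on $\mathrm{Ran}\,g$, with $\sigma$ compressed to that space. Then $R_\Lambda$ is the resolvent of $h_\Lambda$, extended by zero. When $\Lambda$ is the whole lattice, we set $R_\Lambda=G$. In both cases,

$$
R_\Lambda=g-gYR_\Lambda,\qquad \|R_\Lambda\|\le|\mathrm{Im}\,z|^{-1}. \tag{11}
$$

We also partition the hexagons periodically into adjacent pairs. A pair is called *frozen* if both its fluxes are set to $\pi$.

**Lemma 5.** *There are absolute constants $s\in(0,1/4]$, $c_1$, $C$ and $\mu$ with the following property. Freeze any set of pairs, and let the other fluxes be independent and uniform on $[-W,W]$, with $W\le\pi$. If $|\varepsilon|\le c_1W$, $|z|\le3c_1W$ and $\mathrm{Im}\,z\ne0$, then for every $\Lambda$ as above,*

$$
\mathbb E\|R_\Lambda(x,y;z)\|^s\le CW^{-s}e^{-\mu|x-y|}. \tag{12}
$$

*Proof.* Take an unfrozen pair $(p,q)$, and condition on $\phi_p+\phi_q$ and all other fluxes. Then $\phi_p$ is uniform on a subinterval of $[-W,W]$ that contains one of the endpoints. Either this subinterval has length at least $W/2$, or $|\phi_p|\ge W/2$ on it. In both cases,

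$$
\langle|\phi_p|^{-2s}\rangle\le CW^{-2s}.
$$

The remaining variable can be changed through the single factor $u$ on the bond shared by $p$ and $q$. The moduli of the entries of $R_\Lambda$ do not depend on this choice of gauge.

These entries are rational in $u$, with degree bounded by an absolute constant $d$. For the whole lattice, this holds because $u$ enters $H$ through a rank-two term. For finite $\Lambda$, it follows from Cramer's rule. Indeed, by Eq. (7), $u$ enters at most 20 rows of $g$, and does so with bounded degree and a common denominator.

The Cauchy–Schwarz inequality and Lemma 4 now yield

$$
\mathbb E\big[|\phi_p|^{-s}\|R_\Lambda(x',y)\|^s\big]\le CW^{-s}\,\mathbb E\|R_\Lambda(x',y)\|^s .
$$

For a frozen hexagon, the same bound is immediate.

Put $m(x)=\mathbb E\|R_\Lambda(x,y)\|^s$, which is a bounded function of $x$. Equations (8) and (11), with $\|Y\|\le4c_1W$, give

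$$
m(x)\le CW^{-s}1_{\{|x-y|\le2\}}+Cc_1^s\max_{|x'-x|\le2}m(x').
$$

Choose $c_1\le1/10$ so small that $Cc_1^s\le1/2$. Then $\sup m\le2CW^{-s}$, and iteration gives Eq. (12). ∎

### B. Localization properties of bulk states

*Proof of Theorem 2(a).* We adapt the two-box argument of Refs. [20]. Constants may now depend on $W$. Let $L=|x-y|$ be large, and let $\Lambda_x,\Lambda_y$ be the balls of radius $L/3$ around $x$ and $y$. Put $\delta=e^{-\mu L/15}$, with $\mu$ from Eq. (12). Call a site of a ball a boundary site if it lies within distance 2 of the complement.

The following three events hold except with probability at most $CL^4\delta^s$.

1. Every hexagon meeting either ball has $|\phi_p|\ge\delta^{1/2}$. This follows from a union bound.

2. Let $E_j$ be a grid of spacing $\delta^3$ in $I$. For all $j$ and all boundary sites $x'$, we have $\|R_{\Lambda_x}(x,x';E_j+i\delta^3)\|\le\delta$, and likewise for $y$. By Eq. (12) and Markov's inequality, this fails with probability at most $CL\delta^{-3-s}e^{-\mu L/3}\le CL\delta$.

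3. No $E\in I$ lies within $\delta$ of the spectra of both $h_{\Lambda_x}$ and $h_{\Lambda_y}$.

To check the third event, note that the two spectra depend on disjoint sets of fluxes, and that each has $O(L^2)$ points. Condition on the first spectrum, and take one of its points $E'$ within $\delta$ of $I$. If $h_{\Lambda_y}$ has an eigenvalue within $2\delta$ of $E'$, then $\mathrm{Im}\,\mathrm{Tr}\,R_{\Lambda_y}(E'+2i\delta)\ge1/(4\delta)$. By Eq. (12), this has probability at most $CL^2\delta^s$.

Assume the three events, and let $E\in I$. By symmetry, we may suppose that $E$ is farther than $\delta$ from the spectrum of $h_{\Lambda_x}$. The resolvent identity and the second event then give $\|R_{\Lambda_x}(x,x';E)\|\le5\delta$ for all boundary sites $x'$.

Any solution of the difference equation $H\psi=E\psi$ obeys $\psi=-G_0Y\psi$, with $Y=\varepsilon\sigma-E$. Restricting to $\Lambda_x$ gives

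$$
(1+gY)\chi\psi=-\xi,\qquad \xi=\chi G_0(1-\chi)Y\psi ,
$$

where $\xi$ is supported on boundary sites. Since $(1+gY)^{-1}=1-R_{\Lambda_x}Y$, we have $\psi_x=(R_{\Lambda_x}Y\xi)_x$. The first event and Eq. (8) give

$$
\|\psi_x\|\le C\delta^{1/2}\sum_{x''}\|\psi_{x''}\|, \tag{13}
$$

where the sum runs over a fixed shell of $O(L)$ sites.

Write the matrix spectral measures of $H$ as $\rho_E(x,y)\,d\nu(E)$, with a common dominating measure $\nu$. For $\nu$-almost every $E$, the columns of $\rho_E$ solve $H\psi=E\psi$. Also, $\rho_E(x,y)=\rho_E(y,x)^\dagger$ and $\int\|\rho_E(x,y)\|\,d\nu\le2$.

For each $E$, apply Eq. (13) at $x$ or at $y$, whichever is available. Integrating gives $\int_I\|\rho_E(x,y)\|\,d\nu\le CL\delta^{1/2}$. Adding the exceptional probability proves Eq. (5). Pure point spectrum follows from the RAGE theorem [16]. ∎

### C. Chern number and topological transition

*Proof of Theorem 2(b).* Attach independent uniform variables in $[0,1]$ to the pairs, and freeze a pair when its variable is below $t$. This ensemble is ergodic, and each flux is almost surely constant near any given $t$. Lemma 5 gives Eq. (4) uniformly in $t$, so Lemma 1 applies.

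At $t=0$, we have the ensemble of the theorem. At $t=1$, all fluxes equal $\pi$. Since $|\varepsilon|+|E_F|\le\pi/5<\sqrt6\sin(\pi/12)$, Theorem 1(c) gives $Ch=Ch_0$. ∎

*Proof of Theorem 2(c).* Almost surely, every constant flux $\phi\in[0,W]$ is approximated arbitrarily well on arbitrarily large balls. By Weyl's criterion, the spectrum of $H$ contains the spectra of all these constant-flux Hamiltonians.

If it missed an energy with $|E|\le2\varepsilon/5$, they would have a common gap at $E$, and thus equal Chern numbers. However, $Ch=0$ at $\phi=0$ by Theorem 1(b), while $Ch=Ch_0$ at $\phi=W$ by Theorem 1(c). ∎

*Proof of Theorem 2(d).* We follow the reasoning of Ref. [15]. Write $\phi_p=W\omega_p$, with $\omega_p$ uniform on $[-1,1]$. If Eq. (4) held uniformly near every $W\in[1.9\,\varepsilon,\varepsilon/c_1]$, Lemma 1 would make $Ch$ constant on this interval. Its values at the two ends are $0$ and $Ch_0$. ∎

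### D. Completely random flux

The case $W=\pi$ is realized by independent, uniformly distributed phases $u_{xy}$ on all bonds. Multiplying the three phases leaving a site $x$ by $e^{i\alpha}$ preserves their distribution. It also multiplies $G(x,y;z)$ by $e^{i\alpha}$ for $y\ne x$. Hence

$$
\mathbb E\,G(x,y;z)=0\qquad(x\ne y,\ \mathrm{Im}\,z\ne0).
$$

In this gauge, the exact self-energy cancels all hopping, and the effective medium consists of isolated sites. Nevertheless, Theorem 2 gives $|Ch|=1$ for $|\varepsilon|\le\pi c_1$. The topology of this TAI therefore cannot be read from the averaged Green's function. A discrepancy between the Chern number and its effective-medium counterpart has also been found numerically for strong magnetic-impurity disorder [21].

## V. Non-Hermitian TAIs under imaginary flux

*Proof of Theorem 3.* In this section, $H_0$, $V$ and $K$ refer to the clean model. Thus $V$ is an isometry, $H_0V=0$, and the spectrum of $H_0$ lies in $\{0\}\cup\{|E|\ge1\}$. We expand

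$$
H=H_0+\varepsilon\sigma+H_1+O(\gamma^2),\qquad H_1(x,y)=a_{xy}u^0_{xy}\Pi_{xy}.
$$

*Effective Hamiltonian.* The state $v_p$ has no component along bonds outside $p$. Each bond $x\to y$ of $p$ contributes $\frac34\cdot\frac16(-2i)a_{xy}$ to $\langle v_p,H_1v_p\rangle$. For adjacent $p$ and $q$, only the shared bond contributes to $\langle v_p,H_1v_q\rangle$. It gives

$$
-\tfrac34a_{xy}\big[u^0_{xy}\overline{k_p(x)}k_q(y)-u^0_{yx}\overline{k_p(y)}k_q(x)\big]=0,
$$

by the relations preceding Eq. (9). With $\Gamma=\mathrm{diag}(\Gamma_p)$, the Schur complement for $|z|\le1/2$ is therefore

$$
Z(z)=\varepsilon K-\tfrac i4\Gamma-z+O(\varepsilon^2+\gamma^2).
$$

*Line gap.* Let $|z|\le1/2$ and $\mathrm{Re}\,z\ge2\varepsilon/5$. Let $\mathcal S$ be the set of hexagons with $|\Gamma_p/4+\mathrm{Im}\,z|<\gamma/8$. They all have the same flux. The restriction $K_{\mathcal S}$ thus consists of monomers and dimers, and $\|K_{\mathcal S}\|\le\tau$.

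Outside $\mathcal S$, the entries of $i\Gamma/4+z$ have modulus at least $\gamma/8$, and the rest of $Z$ is $O(\varepsilon)$. For large $C_2$, this block has an inverse of norm at most $16/\gamma$. Eliminating it leaves an operator on $\mathcal S$ whose Hermitian part is at most

$$
\big(\tau-\tfrac25\big)\varepsilon+O\big(\varepsilon^2/\gamma+\varepsilon^2+\gamma^2\big)\le-\varepsilon/20 .
$$

The last inequality holds for large $C_2$ and small $c_2$ and $\varepsilon$, because $\tau<0.29$. Hence $Z(z)$ is invertible.

The spectrum of $H$ lies within $O(\varepsilon+\gamma)$ of that of $H_0$. We conclude that the strip $2\varepsilon/5\le\mathrm{Re}\,z\le1/2$ contains no spectrum. We may therefore compute $Ch$ at $E_F=1/2$.

*Chern number.* Replace $a$ by $\zeta a$, with complex $|\zeta|<2$. The line $\mathrm{Re}\,z=1/2$ stays away from the spectrum. By the Combes–Thomas estimate, Eq. (3) converges uniformly and is analytic in $\zeta$. For imaginary $\zeta$, the Hamiltonian is Hermitian, and Lemma 1 equates its Chern number with that of $H_0$ at $E_F=1/2$. By analyticity, the same value holds at $\zeta=1$.

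To identify this value, set $\varepsilon=0$ and turn on a small constant real flux $\phi<0$. By Eq. (10), the gap at $1/2$ stays open, and the plaquette band moves to $\phi/4+O(\phi^2)<0$. The whole interval $[0,1/2]$ is then free of spectrum. Theorem 1(c) gives $Ch=Ch_0$. ∎

## VI. Overview and outlook

We have proved that zero-mean random flux drives a trivial insulator into three kinds of Chern phases: a gapped TAI, a gapless TAI with localized states at the Fermi level, and a line-gapped non-Hermitian TAI. For independent uniform flux, the trivial phase survives up to $W=1.9\,\varepsilon$, and the topological phase is established from $W=\varepsilon/c_1$ onward. The onset is thus linear in the clean gap. The topological phase then persists to the strongest possible flux disorder.

The on-site breaking of time reversal is necessary. At $\lambda=0$, complex conjugation reverses both the real flux and $Ch$, so a sign-symmetric ensemble has $Ch=0$.

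Several questions remain open. We have not optimized $c_1$, and we have determined neither the number of transitions nor the nature of the states at $W_c$. Theorem 3 relies on small clusters of equal flux, and does not cover identically distributed imaginary phases on all bonds. That case calls for a non-Hermitian counterpart of Theorem 2.
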